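\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Kin}{\mathcal K}
\newcommand{\Pot}{\mathcal V}

\title[Dilute Gases with a Circle of Dispersion Minima]{Ground State Energy of Dilute Bose and Fermi Gases with a Circle of Dispersion Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the ground state energy of a dilute two-dimensional quantum gas whose kinetic symbol is minimal on a circle, as happens for Rashba spin--orbit coupling and for moat bands. With a repulsive potential of finite range, the energy per particle at small density $\rho$ satisfies
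\[
 e(\rho)\asymp\rho^{4/3}\quad\text{for bosons},\qquad
 e(\rho)\asymp\rho^{3/2}\quad\text{for fermions}.
\]
Hard cores are allowed, except in the fermionic upper bound. For bosons with quartic dispersion and a zero-range interaction of strength $g\in(0,\infty]$, the order is $\min\{g\rho,\rho^{4/3}\}$. The bosonic lower bounds exclude the laws $\rho^{3/2}$ and $\rho^2\ln^2\rho$ that were predicted from flux attachment. The proofs use anisotropic oscillatory packets both as trial states and as modes in which particles are counted. The main estimate shows that the packets through a common point exclude one another, with errors controlled by the kinetic energy.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Particles whose kinetic energy is minimal on a circle of momenta occur in atomic gases with synthetic spin--orbit coupling, in two-dimensional electron systems, and in frustrated lattices; see \cite{Zhai,BRK,SGK14}. Such a dispersion is often called a \emph{moat}. In units where the circle has radius one, the standard examples are
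\[
 \varepsilon(k)=(|k|-1)^2,\qquad \varepsilon(k)=(|k|^2-1)^2,\qquad k\in\R^2,
\]
and the Rashba Hamiltonian, whose lower band is the first of these. We consider $N$ identical particles with Hamiltonian
\begin{equation}\label{hamiltonian}
 H_N=\sum_{j=1}^N\varepsilon(D_j)+\sum_{i<j}v(x_i-x_j),\qquad D=-i\nabla,
\end{equation}
where $v\geq0$ has short range. The quantity of interest is the ground state energy per particle $e(\rho)$, in the thermodynamic limit at small density $\rho$.

For bosons with the usual dispersion $|k|^2$, Lieb and Yngvason \cite{LY} proved that $e(\rho)$ has order $\rho/|\ln\rho|$. For a moat, the physics literature contains conflicting predictions. Gopalakrishnan, Lamacraft and Goldbart \cite{GLG} analyzed the renormalized scattering in a condensate and arrived at $\rho^{4/3}$. Berg, Rudner and Kivelson \cite{BRK} constructed an anisotropic crystal with energy $\rho^{4/3}$ and, for fermions, a nematic Fermi sea with energy $\rho^{3/2}$; see also \cite{RB}. Sedrakyan, Kamenev and Glazman \cite{SKG12} then proposed that bosons turn into fermions by attaching Chern--Simons flux, and so reach the lower energy $\rho^{3/2}$. Later versions of this proposal \cite{SGK14,SGK15} give the still lower value $\rho^2\ln^2\rho$. The scenario has since been used to interpret experiments on electron--hole bilayers \cite{Wang}.

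The flux-attached states are evaluated in a mean-field approximation, and the other values come from trial states or resummations. Deciding between the predictions requires a lower bound valid for all correlated states. To our knowledge, no such bound at any of these orders has been available. We prove that
\[
 e(\rho)\asymp\rho^{4/3}\quad\text{for bosons},\qquad
 e(\rho)\asymp\rho^{3/2}\quad\text{for fermions}.
\]
In particular, dilute bosons on a moat have a strictly larger energy than fermions with the same integrable potential. This cannot happen for the Laplacian.

Our starting point is the work of Gouasmia and Hajaiej \cite{GH} on normalized standing waves for the symbol $|k|^{2s}\ln|k|^2$, which is also minimal on a sphere. They compare the energy with the spectral bottom by means of oscillatory packets of length $\ell$ and width $\sqrt\ell$. In the opposite direction, they split a function into a part near the Fourier sphere and a remainder controlled by the energy above the bottom. The packets go back to Knapp's example, and were used for the biharmonic equation in \cite{FJMM,LW}. In the plane, such a packet has kinetic energy of order $\ell^{-2}$ and occupies an area $\ell^{3/2}$. Giving each particle its own packet leads to $\ell=\rho^{-2/3}$, and hence to the energy $\rho^{4/3}$. We show that the same packets, together with a dyadic form of the shell decomposition, also give the matching lower bound.

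Two features prevent a direct use of the classical method of Dyson \cite{Dyson} and of local exclusion bounds such as \cite{LPS}. First, the packets can point in any direction, and the direction can vary in space. No fixed tiling by boxes is adapted to all states of low energy. Second, a packet is much longer than the mean distance between particles. Its kinetic energy must therefore be shared among many possible collision partners, whose number is not bounded a priori.

To handle the first point, we replace boxes by \emph{bushes}, that is, families of packets through a common point. Two momenta on a short arc of the circle are determined, up to order, by their sum. This fact, familiar from the work of Fefferman \cite{Fefferman} and C\'ordoba \cite{Cordoba}, lets us recover the amplitude of two particles in a bush from the values of the wave function near the diagonal. The errors involve momenta away from the circle. To handle the second point, we bound each error by a tensor product of two one-body operators, and divide by an operator that counts the possible partners. The outcome is that a bush can hold only a bounded number of bosons at low energy.

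\medskip
\noindent\textbf{Outline of the paper.} \textbf{Section 2} fixes the hypotheses and states the main results. \textbf{Section 3} constructs the trial states. \textbf{Section 4} proves the two-body estimate for packets through a common point. \textbf{Section 5} derives the many-body lower bounds for both statistics. The \textbf{Appendix} contains two weighted estimates for bilinear Fourier multipliers.

\section{Preliminaries and Main Results}

We use the unitary Fourier transform and write $\langle a\rangle=(1+|a|^2)^{1/2}$. The disc of radius $r$ about the origin is $B_r$. If $A$ is a one-body operator, $A^{(j)}$ denotes its action on particle $j$. Put
\[
 \kappa(k)=\frac{(|k|^2-1)^2}{1+|k|^4}.
\]
This function is smooth and comparable to $\min\{(|k|-1)^2,1\}$. The dispersion $\varepsilon$ and the even potential $v:\R^2\to[0,\infty]$ are measurable and satisfy
\begin{gather}
 C_\varepsilon^{-1}\kappa(k)\leq\varepsilon(k)\leq C_\varepsilon(|k|^2-1)^2,\tag{K}\label{K}\\
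 v\geq v_0\ \text{ on }B_{r_0},\qquad v=0\ \text{ outside }B_{R_0},\tag{V}\label{V}
\end{gather}
with positive constants $C_\varepsilon,v_0,r_0,R_0$. Condition \eqref{K} holds for both examples in the Introduction. It also holds for the symbol of \cite{GH}, after rescaling and subtracting its minimum.

Let $E_B(N,L)$ be the infimum of $\langle\Psi,H_N\Psi\rangle$ over normalized symmetric functions $\Psi\in C_c^\infty((-L/2,L/2)^{2N})$, with the convention $\infty\cdot0=0$. We denote by $\underline e_B(\rho)$ and $\overline e_B(\rho)$ the lower and upper limits of $E_B(N,L)/N$ as $L\to\infty$ and $N/L^2\to\rho$. Antisymmetric functions define $\underline e_F(\rho)$ and $\overline e_F(\rho)$ in the same way.

Our first result concerns bosons.

\begin{theorem}[Bosons]\label{thm-bose}
Assume \eqref{K} and \eqref{V}. There are $c,C,\rho_0>0$, depending only on $C_\varepsilon,v_0,r_0,R_0$, such that
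\[
 c\rho^{4/3}\leq\underline e_B(\rho)\leq\overline e_B(\rho)\leq C\rho^{4/3}
 \qquad(0<\rho<\rho_0).
\]
\end{theorem}

The predictions based on flux attachment were made for contact interactions. For a quartic dispersion, the potential $v=g\delta$ defines a quadratic form without renormalization, and the value $g=\infty$ forces $\Psi$ to vanish whenever two particles meet.

\begin{theorem}[Bosons with zero-range interaction]\label{thm-contact}
Let $\varepsilon(k)=(|k|^2-1)^2$ and $v=g\delta$. There are absolute constants $c,C,\rho_0>0$ such that, for $0<g\leq\infty$ and $0<\rho<\rho_0$,
\[
 c\min\{g\rho,\rho^{4/3}\}\leq\underline e_B(\rho)\leq\overline e_B(\rho)
 \leq C\min\{g\rho,\rho^{4/3}\}.
\]
\end{theorem}

The corresponding result for fermions is the following.

\begin{theorem}[Fermions]\label{thm-fermi}
Assume \eqref{K} and \eqref{V}. There are $c,\rho_0>0$ such that $\underline e_F(\rho)\geq c\rho^{3/2}$ for $0<\rho<\rho_0$. If also $v\in L^1(\R^2)$, then $\overline e_F(\rho)\leq C\rho^{3/2}$ in this range, for some $C>0$.
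\end{theorem}

Let $\mathsf S=(\mathsf S_1,\mathsf S_2)$ be the first two Pauli matrices. Up to a spin rotation and an additive constant, the Rashba Hamiltonian is $(\mathsf S\cdot D-1)^2$ on $L^2(\R^2;\mathbb C^2)$.

\begin{corollary}[Rashba gases]\label{cor-rashba}
Theorems \ref{thm-bose} and \ref{thm-fermi} hold for particles with two spin states, kinetic energy $(\mathsf S\cdot D-1)^2$, and a spin-independent potential satisfying \eqref{V}.
\end{corollary}

All the lower bounds follow from one inequality. Define
\[
 \Kin(\Psi)=\sum_j\langle\Psi,\kappa(D_j)\Psi\rangle,\qquad
 \Pot(\Psi)=\sum_{i<j}\int_{|x_i-x_j|<r_0}|\Psi|^2.
\]
In the \emph{zero-range variant}, which we use only for bosons, $\kappa$ is replaced by $(|k|^2-1)^2$ in $\Kin$, and $\Pot(\Psi)=\sum_{i<j}\int\delta(x_i-x_j)|\Psi|^2$. Given a length $\ell$, put
\begin{equation}\label{n0}
 n_0=\ell^{\beta-1/2},\qquad
 \beta=\begin{cases}1/2&\text{for bosons},\\ 2/3&\text{for fermions}.\end{cases}
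\end{equation}
Thus $n_0=1$ for bosons and $n_0=\ell^{1/6}$ for fermions.

\begin{theorem}[Counting inequality]\label{thm-count}
There are $C_*$ and $\ell_0$, depending only on $r_0$, with the following property. For each $\ell\geq\ell_0$ there is $L_0$ such that, for $L\geq L_0$, every $N$, and every normalized symmetric, respectively antisymmetric, $\Psi\in C_c^\infty((B_L)^N)$,
\begin{equation}\label{count}
 N\leq C_*\bigl(n_0\ell^{-3/2}L^2+\ell^2\Kin(\Psi)+n_0^3\ell^{3/2}\Pot(\Psi)\bigr).
\end{equation}
The same holds in the zero-range variant, with absolute constants.
\end{theorem}

\begin{remark}
These results determine the order of the energy. They do not identify a leading coefficient or the phase of the ground state. They concern the continuum at small density, and leave open what happens on lattices or at intermediate densities.
\end{remark}

\section{Oscillatory Trial States}

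The first two states below are versions of the anisotropic crystal and the nematic Fermi sea of \cite{BRK}.

\begin{proposition}\label{prop-upper}
The upper bounds in Theorems \ref{thm-bose}--\ref{thm-fermi} and Corollary \ref{cor-rashba} hold.
\end{proposition}

\begin{proof}
By \eqref{K}, in the scalar case it suffices to treat the local operator $(\Delta+1)^2$. In this proof we write $x=(t,y)$.

\emph{Disjoint packets.}
Fix $u\in C_c^\infty((0,1)^2)$ with $\|u\|_2=1$, and set
\[
 \psi(x)=\ell^{-3/4}u\bigl(t/\ell,\,y/\sqrt\ell\bigr)e^{it},\qquad \ell^{3/2}=\frac1{8\rho}.
\]
Direct differentiation gives $\|(\Delta+1)\psi\|_2\leq C/\ell$. The translates of $\psi$ by $2\ell\Z\times2\sqrt\ell\,\Z$ have density $2\rho$. For small $\rho$ their supports are more than $R_0$ apart. For large $L$, the box contains $N$ of them. Their normalized symmetric product has no interaction energy, and its kinetic energy is at most $CN\ell^{-2}\leq C'N\rho^{4/3}$.

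\emph{A nematic Fermi sea.}
Choose real $u_1\in C_c^\infty((0,1))$ and $u_2\in C_c^\infty((0,2))$ with $\|u_1\|_2=1$ and $\sum_{m\in\Z}u_2(\cdot+m)^2=1$. Let $\ell^{4/3}=1/(20\rho)$, and for integers $1\leq n\leq\ell^{2/3}$ put
\[
 \psi_n(x)=\ell^{-1}u_1(t/\ell)u_2(y/\ell)e^{ik_n\cdot x},\qquad
 k_n=\bigl(\sqrt{1-\xi_n^2},\xi_n\bigr),\qquad \xi_n=\frac{2\pi n}{\ell}.
\]
Integration in $y$ shows that these functions are orthonormal. Since $|k_n|=1$, they satisfy $\|(\Delta+1)\psi_n\|_2\leq C/\ell$. Their translates by $3\ell\Z^2$ have density at least $2\rho$ for small $\rho$. Take the Slater determinant of $N$ translates contained in the box.

Orbitals in different cells do not interact. Since $|k_n-k_{n'}|\leq C\ell^{-1/3}$, a pair in the same cell contributes
\[
 \frac12\iint v(x-x')\,|\psi_n(x)\psi_{n'}(x')-\psi_{n'}(x)\psi_n(x')|^2\,dx\,dx'
 \leq C\ell^{-8/3}\|v\|_1 .
\]
Each orbital has at most $\ell^{2/3}$ partners. The total energy is therefore at most $CN\ell^{-2}\leq C'N\rho^{3/2}$.

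\emph{A condensate.}
For $v=g\delta$, put all particles in the function $L^{-1}u(x/L+(\frac12,\frac12))e^{it}$. The energy per particle is at most $CL^{-2}+CgN/L^2$. Together with the disjoint packets, this gives the upper bound of Theorem \ref{thm-contact}.

\emph{Spinors.}
For Rashba bosons, replace $\psi$ by $(\mathsf S\cdot D+1)\psi\,\mathsf s$, where $\mathsf s$ is a unit vector with $\mathsf S_1\mathsf s=\mathsf s$. This function has norm $2+O(\ell^{-1/2})$, and $\mathsf S\cdot D-1$ maps it to $-(\Delta+1)\psi\,\mathsf s$. For Rashba fermions, use $\psi_n\mathsf s_n$, with unit vectors satisfying $(\mathsf S\cdot k_n)\mathsf s_n=\mathsf s_n$ and $|\mathsf s_n-\mathsf s_{n'}|\leq C|k_n-k_{n'}|$. All the estimates are unchanged.
\end{proof}

\section{Pairs of Packets near the Minimizing Circle}

From now on $\ell$ is large. The notation $X\lesssim Y$ allows a constant that depends only on $r_0$ and on cutoffs fixed below. Upper signs refer to bosons and lower signs to fermions. We put
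\[
 K(k)=1+\ell^2\kappa(k),\qquad dm(x)=\ell^{-3/2}\,dx.
\]

\subsection{Coordinates and packets}
Let $\mathsf e=(1,0)$. For $k=(\tau,\xi)$ with $|\xi|<1$, define
\[
 a=\tau-\sqrt{1-\xi^2},\qquad \alpha=\ell a,\qquad \zeta=\sqrt\ell\,\xi,
 \qquad dk=\ell^{-3/2}\,d\alpha\,d\zeta .
\]
For two momenta $k_1,k_2$, write
\[
 P=(P_\tau,P_\xi)=k_1+k_2,\qquad q=(q_\tau,q_\xi)=\tfrac12(k_1-k_2),
\]
and
\[
 \eta=\tfrac12\sqrt\ell\,P_\xi,\qquad z=\sqrt\ell\,q_\xi,\qquad
 Z=\ell\Bigl(1-\frac{|P|^2}4\Bigr)\frac{P_\tau^2}{|P|^2}.
\]
Thus $\zeta_1=\eta+z$ and $\zeta_2=\eta-z$, while $\eta$ and $Z$ depend only on $P$. If $|k_1|=|k_2|=1$ and $P\neq0$, then $q\perp P$ and $|q|^2=1-|P|^2/4$. Consequently $Z=z^2$ for such pairs. This is the precise sense in which the total momentum determines the pair.

The function $Z/\ell$ is independent of $\ell$ and smooth in $(a_1,a_2,\xi_1,\xi_2)$ near the origin, where its derivatives in $a_1$ and $a_2$ equal $-1$. Fix $0<\epsilon_*\leq1/8$ so small that, for $k_1,k_2$ in
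\[
 \cO=\{k:|a|<\epsilon_*,\ |\xi|<\epsilon_*\},
\]
we have
\begin{equation}\label{Z}
 -2\leq\partial_{\alpha_1}Z\leq-\tfrac12,\qquad Z=z^2+\alpha_1c_1+\alpha_2c_2 .
\end{equation}
Here $c_1,c_2$ are smooth functions of $(a_1,a_2,\xi_1,\xi_2)$, independent of $\ell$, with bounded derivatives. On $\cO$, the quantity $\alpha^2$ is comparable to $\ell^2\kappa(k)$.

Take $\chi\in C_c^\infty((-2,2))$ equal to one on $[-1,1]$. Let $\Lambda_*$ be the largest power of two not exceeding $\epsilon_*\ell/4$. For $\Lambda=1,2,4,\dots,\Lambda_*$, define
\[
 \chi_\Lambda(k)=\chi(\alpha/\Lambda)\,\chi(2\xi/\epsilon_*)\in C_c^\infty(\cO).
\]

Choose a real radial $\gamma\in C_c^\infty(B_{r_0})$ of integral one, and let $G(q)=\int\gamma(x)e^{iq\cdot x}dx$. Then $G(q)=G_0(|q|^2)$ with $G_0$ entire. Put $\Gamma(P)=G_0(1-|P|^2/4)$, so that $G(q)=\Gamma(P)$ when $|k_1|=|k_2|=1$.

Since $|q|^2=\frac12(|k_1|^2+|k_2|^2)-\frac14|P|^2$, we can fix $0<\epsilon<1/2$ such that $\Gamma(P)\geq1/2$ for $|P-2\mathsf e|\leq\epsilon$, and
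\begin{equation}\label{geometry}
 |P-2\mathsf e|\leq\epsilon,\quad \max_i\bigl||k_i|-1\bigr|\leq\epsilon
 \quad\Longrightarrow\quad \chi_{\Lambda_*}(k_1)=\chi_{\Lambda_*}(k_2)=1 .
\end{equation}

Finally, let $\varphi\in C_c^\infty((-\frac14,\frac14))$ be real, positive on $[-\frac18,\frac18]$, and normalized in $L^2$. Define the packets
\[
 \widehat f_n(k)=\ell^{3/4}\varphi(\alpha)\varphi(\zeta-n),\qquad
 f_{n,x}=f_n(\cdot-x),\qquad n\in\Z,\quad |n|\leq\epsilon_1\sqrt\ell .
\]
The small constant $\epsilon_1\leq\epsilon_*/4$ is chosen in Step 1 below. For fixed $x$, the functions $f_{n,x}$ are orthonormal. They form the bush at $x$.

\subsection{The two-body estimate}
Let $\mathcal J$ be the set of all pairs $\nu=(n,n')$ of packet indices for bosons, and the set of pairs with $|n-n'|\geq n_0$ for fermions. For a Schwartz function $\phi$ with $\phi(x_2,x_1)=\pm\phi(x_1,x_2)$, put
\[
 F\phi(x)=\bigl(\langle f_{n,x}\otimes f_{n',x},\phi\rangle\bigr)_{\nu\in\mathcal J},
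\]
and give such vectors the Euclidean norm.

\begin{proposition}[Two particles in a bush]\label{prop-pair}
There is a finite decomposition $F=R_0+\sum_\iota R_\iota$ into linear maps, and there are numbers $\theta_\iota>0$ with $\sum_\iota\theta_\iota^{1/3}\lesssim1$, such that
\begin{equation}\label{R0}
 \int\|R_0\phi(x)\|^2\,dm(x)\lesssim n_0^4\ell^{3/2}\,\Pot(\phi),
\end{equation}
and the following holds for every $\iota$. The plane is partitioned into cells $Q$, which are congruent squares or congruent vertical segments. There are nonnegative one-body operators $A_{\iota,x}$ and $B_{\iota,x}$, constant as $x$ ranges over a cell, with
\begin{gather}
 \frac1{|Q|}\int_Q\|R_\iota\phi\|^2\leq\langle\phi,(A_{\iota,x}\otimes B_{\iota,x})\phi\rangle
 \qquad(x\in Q),\label{product}\\
 B_{\iota,x}\leq n_0,\qquad B_{\iota,x}\leq K(D),\label{Bnorm}\\
 \int B_{\iota,x}\,dm(x)\lesssim K(D),\qquad
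 \int A_{\iota,x}\,dm(x)\lesssim\theta_\iota\,\ell^2\kappa(D).\label{ABint}
\end{gather}
In the zero-range variant, the last occurrence of $\kappa(D)$ is replaced by $(\Delta+1)^2$.
\end{proposition}

\begin{proof}
For a symbol $r(k_1,k_2)$, define
\begin{equation}\label{Bdef}
 \cB[r]\phi(x)=\ell^{3/2}\iint r(k_1,k_2)\,\widehat\phi(k_1,k_2)\,e^{iP\cdot x}\,dk_1\,dk_2 .
\end{equation}
Exchanging the arguments of $r$ multiplies $\cB[r]\phi$ by $\pm1$. Hence the $\nu$th component of $F\phi$ is $\cB[\varphi(\alpha_1)\varphi(\alpha_2)m_\nu]\phi$, where
\[
 m_\nu=\tfrac12\bigl(\varphi(\zeta_1-n)\varphi(\zeta_2-n')\pm\varphi(\zeta_2-n)\varphi(\zeta_1-n')\bigr).
\]
For each $\nu$ we write $\bar n=(n+n')/2$, $j=|n-n'|$ and $d=1+j$. Note that $n_0\leq d\lesssim\sqrt\ell$.

\medskip\noindent\emph{Step 1: a function of the total momentum.}
Let $\pi_\nu=1$ for bosons and $\pi_\nu=z/d$ for fermions. We claim that $m_\nu=\pi_\nu M_\nu(\eta,z^2)$, where $M_\nu\in C_c^\infty(\R^2)$ satisfies
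\begin{equation}\label{M}
 |\partial_\eta^{\,i}\partial_Z^{\,l}M_\nu(\eta,Z)|\lesssim d^{-l},\qquad
 \operatorname{supp}M_\nu\subset\{|\eta-\bar n|\leq1,\ |Z-j^2/4|\leq d\},
\end{equation}
for derivatives of any fixed order.

If $j\geq1$, then $m_\nu/\pi_\nu$ is even in $z$ and supported where $||z|-j/2|<1/4$. The substitution $z=\sqrt Z$ proves the claim. The case $j=0$ occurs only for bosons. There we use the fact that a smooth function of $(\eta,z)$ which is even in $z$ is a smooth function of $(\eta,z^2)$; see \cite{Whitney,Schwarz}. We apply it to the single function $\varphi(\eta+z)\varphi(\eta-z)$, insert a cutoff, and translate in $\eta$.

Define $w_\nu(P)=M_\nu(\eta,Z)/\Gamma(P)$ for $|P-2\mathsf e|\leq\epsilon$, and $w_\nu=0$ elsewhere. On the support of $M_\nu(\eta,Z)$ we have $|P_\xi|\lesssim\epsilon_1$ and $|Z|/\ell\lesssim\epsilon_1^2$, for large $\ell$. We choose $\epsilon_1$ so small that the part of this support in $|P-2\mathsf e|\leq1/2$ lies in $|P-2\mathsf e|<\epsilon$. Then $w_\nu$ is smooth. Put
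\[
 b_\nu(k_1,k_2)=\varphi(0)^2\,\pi_\nu\,G(q)\,w_\nu(P).
\]
This symbol has the same exchange symmetry as $\phi$, and
\begin{equation}\label{onshell}
 b_\nu=\varphi(0)^2m_\nu\qquad\text{on }\cO^2\cap\{\alpha_1=\alpha_2=0\}.
\end{equation}
For any fixed $C_0\geq1$, the sets
\[
 \Sigma_\nu=\{P:|\eta-\bar n|\leq1,\ |Z-j^2/4|\leq C_0d\}
\]
have bounded overlap. Indeed, a point of $\Sigma_\nu$ determines both $\bar n$ and $j$ up to a bounded error. The support of $w_\nu$ lies in $\Sigma_\nu$.

\medskip\noindent\emph{Step 2: decomposition into shells.}
Set $h_\nu=\varphi(\alpha_1)\varphi(\alpha_2)m_\nu-b_\nu\,\chi_1\otimes\chi_1$. Telescoping gives
\begin{equation}\label{telescoping}
\begin{aligned}
 \varphi(\alpha_1)\varphi(\alpha_2)m_\nu=b_\nu+h_\nu
 &-\sum_{\Lambda\geq2}b_\nu\bigl(\chi_\Lambda\otimes\chi_\Lambda-\chi_{\Lambda/2}\otimes\chi_{\Lambda/2}\bigr)\\
 &-b_\nu\bigl(1-\chi_{\Lambda_*}\otimes\chi_{\Lambda_*}\bigr).
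\end{aligned}
\end{equation}
The first and last terms define $R_0$ and $R_\infty$.

By \eqref{onshell}, $h_\nu$ vanishes when $\alpha_1=\alpha_2=0$. Taylor's formula and the exchange symmetry give $\cB[h_\nu]\phi=\cB[\alpha_1r_{\nu,1}]\phi$, with
\[
 r_{\nu,1}=2\chi(\alpha_1/2)\chi(\alpha_2/2)\int_0^1(\partial_{\alpha_1}h_\nu)(s\alpha_1,s\alpha_2,\zeta_1,\zeta_2)\,ds .
\]
By the same symmetry, the term of index $\Lambda\geq2$ in \eqref{telescoping} contributes $\cB[\alpha_1r_{\nu,\Lambda}]\phi$, with
\[
 r_{\nu,\Lambda}=-\alpha_1^{-1}\,b_\nu\,(\chi_\Lambda-\chi_{\Lambda/2})\otimes(\chi_\Lambda+\chi_{\Lambda/2}).
\]
On the support of this symbol $|\alpha_1|\geq\Lambda/2$. In view of \eqref{Z}, we can fix $C_0$ so that, for all $\Lambda\geq1$, the symbol $r_{\nu,\Lambda}$ is supported in
\[
 \Sigma_{\nu,\Lambda}=\{(k_1,k_2)\in\cO^2:\ |\alpha_1|,|\alpha_2|\leq4\Lambda,\ P\in\Sigma_\nu\}.
\]

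\medskip\noindent\emph{Step 3: the interaction term.}
For bosons, Fourier inversion gives $\cB[b_\nu]\phi=(2\pi)^2\varphi(0)^2\ell^{3/2}w_\nu(D)\Phi$, where
\[
 \Phi(x)=\int\gamma(x')\,\phi(x+x'/2,x-x'/2)\,dx'.
\]
For fermions, $\gamma$ is replaced by $i\partial_2\gamma$, and there is an extra factor $\sqrt\ell/d\leq n_0^2$. In both cases $\|\Phi\|_2^2\lesssim\Pot(\phi)$ by Cauchy--Schwarz. Since $\sum_\nu|w_\nu|^2\lesssim1$, Plancherel's theorem proves \eqref{R0}.

\medskip\noindent\emph{Step 4: size and support of the shell symbols.}
On $\Sigma_{\nu,\Lambda}$, formula \eqref{Z} gives $|z|\lesssim d+\sqrt\Lambda$. For multi-indices $i,l$ with $1\leq|i|+|l|\leq5$, we have there
\[
 |\partial_\alpha^{\,i}\partial_\zeta^{\,l}Z|\lesssim d^{1-|i|}\Lambda^{|l|/2}.
\]
If $i\neq0$ or $|l|\geq2$, this follows from the general bound $\ell^{1-|i|-|l|/2}$ and $d\lesssim\sqrt\ell$. If $i=0$ and $|l|=1$, then \eqref{Z} gives the bound $|z|+\Lambda\ell^{-1/2}\lesssim d\sqrt\Lambda$.

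The factor $G/\Gamma$ is smooth in the unscaled variables. The chain rule and \eqref{M} therefore yield
\begin{equation}\label{symbol}
 |\partial_\alpha^{\,i}\partial_\zeta^{\,l}r_{\nu,\Lambda}|
 \lesssim\frac{s_{\nu,\Lambda}}{\Lambda}\,\min\{d,\Lambda\}^{-|i|}\Lambda^{|l|/2},
 \qquad |i|+|l|\leq4.
\end{equation}
Here $s_{\nu,\Lambda}=1$ for bosons, and $s_{\nu,\Lambda}=1+\sqrt\Lambda/d$ for fermions, to account for $\pi_\nu$.

Next fix $\eta$ and $\alpha_2$, and consider the section of $\Sigma_{\nu,\Lambda}$ in the variables $(\alpha_1,z)$. For each $z$, the first part of \eqref{Z} confines $\alpha_1$ to a set of measure $\lesssim\min\{d,\Lambda\}$. The second part gives $|z^2-j^2/4|\lesssim d+\Lambda$. This confines $z$ to a set of measure $\lesssim(d+\Lambda)/\max\{d,\sqrt\Lambda\}$. Hence the section has measure
\begin{equation}\label{section}
 \lesssim\Lambda\min\{1,d/\sqrt\Lambda\}.
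\end{equation}

\medskip\noindent\emph{Step 5: the operators for a shell.}
For each $\Lambda$, we divide $\mathcal J$ into at most two classes and attach a number $\sigma\geq1$ to each class:
\begin{itemize}
\item for bosons, $\sigma=\Lambda^{1/4}$ on the class $d\geq\Lambda^{1/4}$, and $\sigma=1$ on the class $d<\Lambda^{1/4}$;
\item for fermions there is one class, with $\sigma=\min\{\Lambda,n_0\}$.
\end{itemize}
In all cases $\sigma\leq\min\{d,\Lambda\}$. An index $\iota$ consists of $\Lambda$ and a class. The vector $R_\iota\phi$ has components $\cB[\alpha_1r_{\nu,\Lambda}]\phi$ for $\nu$ in that class, and zero otherwise.

Define the one-body multipliers
\[
 p=\alpha\,1_{\cO},\qquad p'=\langle\alpha\rangle^{\beta/2}\,1_{\cO\cap\{|\alpha|\leq4\Lambda\}}.
\]
They satisfy $p^2\lesssim\ell^2\kappa$ and $p'^2\lesssim\min\{\Lambda^\beta,K\}$. Moreover,
\[
 \cB[\alpha_1r_{\nu,\Lambda}]\phi
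 =\cB\bigl[\langle\alpha_2\rangle^{-\beta/2}r_{\nu,\Lambda}\bigr]\bigl(p(D)\otimes p'(D)\bigr)\phi .
\]
We apply Lemma \ref{lem-segment} with $\mu=\sqrt\Lambda$. By \eqref{symbol}, \eqref{section} and $\int_{|\alpha_2|\leq4\Lambda}\langle\alpha_2\rangle^{-\beta}d\alpha_2\lesssim\Lambda^{1-\beta}$, its hypothesis holds with
\[
 \mathsf M\lesssim\Lambda^{-\beta}\max_\nu\ s_{\nu,\Lambda}^2\min\{1,d/\sqrt\Lambda\},
\]
the maximum being taken over the class. Partition $\R$ into intervals $I$ of length $\mu$, and take the cells $Q=\{t\}\times\sqrt\ell\,I$. The lemma gives \eqref{product}, with
\[
 A_{\iota,x}=Cc^{-1}\mathsf M\;p(D)\,\Theta_{\sigma,t,I}\,p(D),\qquad
 B_{\iota,x}=c\,\mu^{-1}\,p'(D)\,\Theta_{1,t,I}\,p'(D).
\]
Since $\Lambda^{\beta-1/2}\leq n_0$, a small fixed $c>0$ ensures \eqref{Bnorm}. Writing $x=(t,\sqrt\ell\,y)$, we have $dm=\ell^{-1}dt\,dy$. Part (a) of the lemma then gives
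\[
 \int B_{\iota,x}\,dm\lesssim K(D),\qquad
 \int A_{\iota,x}\,dm\lesssim\frac{\sqrt\Lambda\,\mathsf M}{\sigma}\,\ell^2\kappa(D).
\]
For bosons, $\sqrt\Lambda\,\mathsf M/\sigma\lesssim\Lambda^{-1/4}$ in both classes. For fermions, $d\geq n_0=\ell^{1/6}$, so
\[
 \frac{\sqrt\Lambda\,\mathsf M}{\sigma}
 \lesssim\Lambda^{-1/6}\,\frac{\max\{1,\sqrt\Lambda/n_0\}}{\min\{\Lambda,n_0\}}
 \leq\Lambda^{-1/6}+\Bigl(\frac\Lambda\ell\Bigr)^{1/3}.
\]
Thus \eqref{ABint} holds with $\theta_\iota=\Lambda^{-1/6}+(\Lambda/\ell)^{1/3}$. The sum of $\theta_\iota^{1/3}$ over dyadic $1\leq\Lambda\leq\ell$ is bounded independently of $\ell$.

\medskip\noindent\emph{Step 6: momenta far from the circle.}
Choose a smooth function $0\leq\vartheta\leq1$ that vanishes for $||k|-1|\leq\epsilon/2$ and equals one for $||k|-1|\geq\epsilon$. Then $\vartheta^2\lesssim\kappa$. By \eqref{geometry},
\[
 \vartheta(k_1)+\vartheta(k_2)-\vartheta(k_1)\vartheta(k_2)=1
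\]
on the support of the last term of \eqref{telescoping}. Put $p=\vartheta$ and $p'=K^{\beta/4}$. By symmetry, the $\nu$th component of $R_\infty\phi$ is $\cB[r_{\nu,\infty}](p(D)\otimes p'(D))\phi$, where
\[
 r_{\nu,\infty}=-b_\nu\bigl(1-\chi_{\Lambda_*}\otimes\chi_{\Lambda_*}\bigr)\bigl(2-\vartheta(k_2)\bigr)K(k_2)^{-\beta/4}.
\]
The function $G$ is Schwartz, and $|\partial^iw_\nu|\lesssim\ell^{|i|}$. Also $|\partial^iK|\lesssim\ell^{|i|}K$, because $|\nabla\kappa|\lesssim\sqrt\kappa$. Hence, for derivatives in $(k_1,k_2)$ of order $|i|\leq4$,
\begin{equation}\label{far}
 |\partial^ir_{\nu,\infty}|\lesssim\ell^{|i|}\,n_0^2\,\langle q\rangle^{-2}K(k_2)^{-\beta/4}.
\end{equation}
Since $\beta<1$, we have $\int\langle q\rangle^{-4}K(P/2-q)^{-\beta/2}dq\lesssim\ell^{-\beta}$, uniformly for bounded $P$. Lemma \ref{lem-square} therefore applies with $\mathsf M\lesssim n_0^4\ell^{-\beta}\leq1$.

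Take as cells a grid of squares $Q$ of side $\ell$. The lemma gives \eqref{product}, with
\[
 A_{\infty,x}=Cc^{-1}\ell^{3/2}\,p(D)\,\omega_Q^2\,p(D),\qquad
 B_{\infty,x}=c\,\ell^{-1/2}\,p'(D)\,\omega_Q^2\,p'(D).
\]
Again \eqref{Bnorm} holds for small $c$, because $p'^2\lesssim\ell^\beta$. Since $m(Q)=\ell^{1/2}$ and $\sum_Q\omega_Q^2\lesssim1$, we obtain \eqref{ABint} with $\theta_\infty=1$.

\medskip\noindent\emph{Step 7: the zero-range variant.}
Take $G=\Gamma=1$. In Step 3 we then have $\Phi(x)=\phi(x,x)$, so \eqref{R0} holds. Steps 4 and 5 are unchanged. In Step 6, use $p=\langle k\rangle^2\vartheta$ and divide $r_{\nu,\infty}$ by $\langle k_1\rangle^2$. Since $P$ is bounded on the support, this restores the factor $\langle q\rangle^{-2}$ in \eqref{far}. Finally, $p^2\lesssim(|k|^2-1)^2$.
\end{proof}

By expansion in an orthonormal basis, Proposition \ref{prop-pair} also holds when $\phi$ takes values in a separable Hilbert space.

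\section{Lower Bounds in the Bosonic and Fermionic Cases}

Let $\Psi$ be as in Theorem \ref{thm-count}. We may assume $N\geq2$, since \eqref{count} is trivial for $N\leq1$ when $L\geq\ell$ and $C_*\geq1$. Write $\Kin=\Kin(\Psi)$ and $\Pot=\Pot(\Psi)$. The argument is the same in the zero-range variant.

\subsection{Sharing the kinetic energy}
With the notation of Proposition \ref{prop-pair}, put
\[
 \lambda_\iota=\frac{\theta_\iota^{1/3}}{\sum_{\iota'}\theta_{\iota'}^{1/3}},\qquad
 Y_x=\sum_\iota\lambda_\iota B_{\iota,x}.
\]
Then
\begin{equation}\label{Y}
 0\leq Y_x\leq K(D),\qquad \int Y_x\,dm\lesssim K(D),\qquad
 \sum_\iota\lambda_\iota^{-2}\theta_\iota\lesssim1 .
\end{equation}
Let $\Pi_{n,x}$ be the orthogonal projection onto $f_{n,x}$. We count pairs in the bush at $x$ with a weight that decreases when other particles are nearby:
\[
 S_x=\sum_{i\neq j}\sum_{(n,n')\in\mathcal J}
 \Bigl\langle\Psi,\ \Pi_{n,x}^{(i)}\Pi_{n',x}^{(j)}
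 \Bigl(n_0+\sum_{k\neq i,j}Y_x^{(k)}\Bigr)^{-1}\Psi\Bigr\rangle .
\]

\begin{lemma}\label{lem-share}
We have $\int S_x\,dm(x)\lesssim\ell^2\Kin+n_0^3\ell^{3/2}\Pot$.
\end{lemma}

\begin{proof}
Regard $\Psi$ as a function of $(x_1,x_2)$ with values in $L^2(\R^{2(N-2)})$. On the latter space define
\[
 \Omega_x=\Bigl(n_0+\sum_{k\geq3}Y_x^{(k)}\Bigr)^{-1},\qquad
 \Omega_{\iota,x}=\Bigl(n_0+\lambda_\iota\sum_{k\geq3}B_{\iota,x}^{(k)}\Bigr)^{-1}.
\]
By symmetry, $S_x=N(N-1)\|\Omega_x^{1/2}F\Psi(x)\|^2$. Inversion reverses the order of positive operators, so $\Omega_x\leq n_0^{-1}$ and $\Omega_x\leq\Omega_{\iota,x}$. Since $\sum_\iota\lambda_\iota=1$, Cauchy--Schwarz gives
\[
 \|\Omega_x^{1/2}F\Psi(x)\|^2\leq\frac2{n_0}\|R_0\Psi(x)\|^2
 +2\sum_\iota\lambda_\iota^{-1}\|\Omega_{\iota,x}^{1/2}R_\iota\Psi(x)\|^2 .
\]
By \eqref{R0}, the first term contributes $\lesssim n_0^3\ell^{3/2}\Pot$ to $\int S_x\,dm$.

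The operator $\Omega_{\iota,x}$ is constant on each cell and does not act on the first two particles. We may therefore apply \eqref{product} to $\Omega_{\iota,x}^{1/2}\Psi$ on each cell. Integration gives
\[
 \int\|\Omega_{\iota,x}^{1/2}R_\iota\Psi(x)\|^2\,dm
 \leq\int\bigl\langle\Psi,A_{\iota,x}^{(1)}B_{\iota,x}^{(2)}\Omega_{\iota,x}\Psi\bigr\rangle\,dm .
\]
Fix $\iota$ and $x$, and omit them from $A$, $B$ and $\Omega$. The operators $B^{(j)}$ commute, and $\lambda_\iota B^{(j)}\leq n_0$ by \eqref{Bnorm}. Joint functional calculus yields
\begin{equation}\label{sharing}
 \sum_{j\geq2}B^{(j)}\Bigl(n_0+\lambda_\iota\sum_{k\geq2,\ k\neq j}B^{(k)}\Bigr)^{-1}\leq\lambda_\iota^{-1},
\end{equation}
because each denominator is at least $\lambda_\iota\sum_{k\geq2}B^{(k)}$. The left side commutes with $A^{(1)}\geq0$. By symmetry,
\[
 (N-1)\bigl\langle\Psi,A^{(1)}B^{(2)}\Omega\Psi\bigr\rangle
 \leq\lambda_\iota^{-1}\bigl\langle\Psi,A^{(1)}\Psi\bigr\rangle .
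\]
Using \eqref{ABint}, the terms indexed by $\iota$ contribute in total $\lesssim\sum_\iota\lambda_\iota^{-2}\theta_\iota\,\ell^2\Kin$. The last bound in \eqref{Y} completes the proof.
\end{proof}

\subsection{The occupation of a bush}
Let $W_x=\sum_n\Pi_{n,x}$ and $\cN_x=\sum_jW_x^{(j)}$. Plancherel's theorem gives
\begin{equation}\label{resolution}
 \int W_x\,dm(x)=\mathsf w(D),\qquad
 \mathsf w(k)=(2\pi)^2\varphi(\alpha)^2\sum_n\varphi(\zeta-n)^2\lesssim1 .
\end{equation}

\begin{lemma}\label{lem-bush}
There is a constant $C$ such that, for every $x$ and every $T\geq1$,
\[
 \langle\Psi,\cN_x\Psi\rangle\leq4n_0+TS_x
 +\frac CT\sum_j\bigl\langle\Psi,(W_x+Y_x)^{(j)}\Psi\bigr\rangle .
\]
\end{lemma}

\begin{proof}
We omit the index $x$. First we replace $Y$ by a larger operator that commutes with every $\Pi_n$. The function $K$ is bounded on the Fourier supports of the packets, so \eqref{Y} gives $WYW\leq C_1W$ for a constant $C_1$. Put
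\[
 \widetilde Y=2C_1W+2(1-W)Y(1-W),\qquad
 \widetilde{\cN}=\sum_j\widetilde Y^{(j)}.
\]
Cauchy--Schwarz for the form of $Y$ shows that $Y\leq\widetilde Y\lesssim W+Y$.

Replacing $Y$ by $\widetilde Y$ decreases $S_x$. After this replacement all the operators in $S_x$ commute, and every denominator is at most $n_0+\widetilde{\cN}$. Let
\[
 X=\sum_{i\neq j}\sum_{(n,n')\in\mathcal J}\Pi_n^{(i)}\Pi_{n'}^{(j)} .
\]
For bosons, $X=\cN(\cN-1)$. For fermions, each packet is occupied at most once, and at most $3n_0$ indices lie at distance less than $n_0$ from a given one. Hence $X\geq\cN(\cN-3n_0)$ on antisymmetric functions. In both cases $X\geq(\cN-3n_0)_+^2$, and therefore
\[
 S_x\geq\Bigl\langle\Psi,\frac{(\cN-3n_0)_+^2}{n_0+\widetilde{\cN}}\Psi\Bigr\rangle .
\]
Now apply the inequality $u\leq Tu^2/u'+u'/T$ to the commuting operators $u=(\cN-3n_0)_+$ and $u'=n_0+\widetilde{\cN}$.
\end{proof}

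\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Integrate Lemma \ref{lem-bush} over $B_{2L}$ with respect to $dm$. Lemma \ref{lem-share}, \eqref{Y} and \eqref{resolution} give
\[
 \int_{B_{2L}}\langle\Psi,\cN_x\Psi\rangle\,dm
 \lesssim n_0\ell^{-3/2}L^2+T\bigl(\ell^2\Kin+n_0^3\ell^{3/2}\Pot\bigr)+\frac NT .
\]
All particles lie in $B_L$. By Young's inequality, the integral over the complement of $B_{2L}$ is at most
\[
 N\ell^{-3/2}\sum_n\bigl\|f_n1_{\{|x|>L\}}\bigr\|_1^2 .
\]
For fixed $\ell$ and $T$, this is less than $N/T$ once $L\geq L_0$. Consequently,
\begin{equation}\label{almost}
 \sum_j\langle\Psi,\mathsf w(D_j)\Psi\rangle
 \lesssim n_0\ell^{-3/2}L^2+T\bigl(\ell^2\Kin+n_0^3\ell^{3/2}\Pot\bigr)+\frac NT .
\end{equation}

The right side is unchanged when $\Psi$ is rotated. Thus \eqref{almost} also holds with $\mathsf w$ replaced by its angular average $\overline{\mathsf w}$. Suppose that $||k|-1|\leq1/(16\ell)$. A proportion $\gtrsim1$ of all rotations carries $k$ to a point with $\tau>0$ and $|\zeta-n|\leq1/8$ for some packet index $n$. At such a point $|\alpha|\leq1/8$. Hence $\overline{\mathsf w}(k)\gtrsim1$. For all other $k$ we have $\ell^2\kappa(k)\gtrsim1$. It follows that $\overline{\mathsf w}+\ell^2\kappa\gtrsim1$ on $\R^2$, and so
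\[
 N\lesssim n_0\ell^{-3/2}L^2+T\bigl(\ell^2\Kin+n_0^3\ell^{3/2}\Pot\bigr)+\frac NT .
\]
A sufficiently large constant $T$ absorbs the last term.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-bose}, \ref{thm-contact} and \ref{thm-fermi}]
The upper bounds are contained in Proposition \ref{prop-upper}. For the lower bounds, choose $\ell$ so that $C_*n_0\ell^{-3/2}=\rho/4$. By \eqref{n0}, $\ell$ is a constant multiple of $\rho^{-2/3}$ for bosons and of $\rho^{-3/4}$ for fermions. In particular, $\ell\geq\ell_0$ for small $\rho$. When $L$ is large and $N/L^2$ is close to $\rho$, inequality \eqref{count} becomes
\begin{equation}\label{final}
 N\leq2C_*\bigl(\ell^2\Kin+n_0^3\ell^{3/2}\Pot\bigr).
\end{equation}
We have $n_0^3\ell^{3/2}\leq\ell^2$, while \eqref{K} and \eqref{V} give
\[
 \langle\Psi,H_N\Psi\rangle\geq C_\varepsilon^{-1}\Kin+v_0\Pot .
\]
The energy per particle is thus at least $c\ell^{-2}$. This proves Theorems \ref{thm-bose} and \ref{thm-fermi}.

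In the zero-range case the energy is $\Kin+g\Pot$. Then \eqref{final} bounds the energy per particle from below by $c\min\{\ell^{-2},g\ell^{-3/2}\}$, which proves Theorem \ref{thm-contact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rashba}]
The matrix $(\mathsf S\cdot k-1)^2$ has eigenvalues $(|k|\pm1)^2$, so it dominates a constant multiple of $\kappa(k)$. The energy is therefore at least $c(\Kin+\Pot)$, where both forms act on each spin component of $\Psi$ separately.

Fix a component, that is, an assignment of spin up or down to every particle. It is symmetric, respectively antisymmetric, in the positions of the particles with spin up, and likewise for spin down. Apply the homogeneous form of \eqref{count} to each of these two groups, with the positions in the other group frozen. Integrate over those positions, add the two inequalities, and sum over components. This gives \eqref{count} for $\Psi$, with $2C_*$ in place of $C_*$. The preceding proof and Proposition \ref{prop-upper} now apply.
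\end{proof}

\begin{remark}[The role of the statistics]
For fermions, the factor $\pi_\nu=z/d$ expresses that nearly parallel packets interact weakly. A bush can then hold about $\ell^{1/6}$ particles in neighboring packets, at an energy $\ell^{-2}$ each. For bosons there is no such suppression, and the corresponding capacity is bounded. This accounts for the two exponents.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Both lemmas concern the operator $\cB$ of \eqref{Bdef}. No symmetry of the function $\Phi\in L^2(\R^4)$ is assumed. The constants depend only on the overlap of the supports.

\subsection*{Averages over segments}
For $t\in\R$, define a contraction $\mathcal T_t$ from $L^2(\R^2)$ to $L^2(d\alpha\,d\zeta)$ by
\[
 (\mathcal T_t\psi)(\alpha,\zeta)=\ell^{-3/4}\,1_{\cO}(k)\,e^{it\tau}\,\widehat\psi(k).
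\]
Let $\sigma,\mu\geq1$, and let $I$ be an interval of length $\mu$ and midpoint $y_I$. Put
\[
 \mathcal P_{\sigma,I}=(1+\sigma\partial_\alpha)\bigl(1+\mu^{-1}(\partial_\zeta+iy_I)\bigr),\qquad
 \Theta_{\sigma,t,I}=\bigl(\mathcal P_{\sigma,I}^{-1}\mathcal T_t\bigr)^*\mathcal P_{\sigma,I}^{-1}\mathcal T_t .
\]

\begin{lemma}\label{lem-segment}
\textup{(a)} We have $0\leq\Theta_{\sigma,t,I}\leq1$. If $I$ runs through a partition of $\R$ into intervals of length $\mu$, then
\[
 \int_\R\sum_I\Theta_{\sigma,t,I}\,\frac{dt}\ell\leq\frac C\sigma .
\]
\textup{(b)} Let $(r_\nu)$ be a finite family in $C_c^\infty(\cO^2)$ whose supports have bounded overlap. Suppose that, for all $\nu$, all $\eta$, and all $i_1,i_2,l_1,l_2\in\{0,1\}$,
\[
 \int\bigl|\sigma^{i_1}\mu^{-l_1-l_2}\,
 \partial_{\alpha_1}^{i_1}\partial_{\alpha_2}^{i_2}\partial_{\zeta_1}^{l_1}\partial_{\zeta_2}^{l_2}r_\nu\bigr|^2
 \,d\alpha_1\,d\alpha_2\,dz\leq\mathsf M .
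\]
Then
\[
 \sum_\nu\int_I\bigl|\cB[r_\nu]\Phi(t,\sqrt\ell\,y)\bigr|^2dy
 \leq C\mathsf M\,\bigl\langle\Phi,(\Theta_{\sigma,t,I}\otimes\Theta_{1,t,I})\Phi\bigr\rangle .
\]
\end{lemma}

\begin{proof}
(a) Let $(\alpha^*,\zeta^*)$ be the Fourier variables dual to $(\alpha,\zeta)$. The squared modulus of the symbol of $\mathcal P_{\sigma,I}^{-1}$ is
\[
 \langle\sigma\alpha^*\rangle^{-2}\,\bigl\langle(\zeta^*+y_I)/\mu\bigr\rangle^{-2}\leq1 .
\]
The sum of the second factor over $I$ is bounded. Moreover,
\[
 \mathcal T_t\psi=e^{it\sqrt{1-\xi^2}}\,e^{it\alpha/\ell}\,\mathcal T_0\psi .
\]
The first exponential commutes with $\partial_\alpha$, and the second shifts $\alpha^*$ by $t/\ell$. The claim follows from $\int\langle\sigma(\alpha^*+t/\ell)\rangle^{-2}dt/\ell=\pi/\sigma$.

(b) Put $U=(\mathcal P_{\sigma,I}^{-1}\mathcal T_t\otimes\mathcal P_{1,I}^{-1}\mathcal T_t)\Phi$. A change of variables gives
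\[
 \cB[r_\nu]\Phi(t,\sqrt\ell\,y)=\int r_\nu\,e^{iy(\zeta_1+\zeta_2)}
 \,(\mathcal P_{\sigma,I}\otimes\mathcal P_{1,I})U\,d\alpha_1\,d\alpha_2\,d\zeta_1\,d\zeta_2 .
\]
After integration by parts, the right side is a sum of a bounded number of terms
\[
 \Bigl(\frac{y-y_I}\mu\Bigr)^l\int\widetilde r_\nu\,e^{2iy\eta}\,U\,d\alpha_1\,d\alpha_2\,d\zeta_1\,d\zeta_2,
 \qquad 0\leq l\leq2.
\]
Each $\widetilde r_\nu$ is a constant multiple of one of the weighted derivatives in the hypothesis. For $y\in I$, the prefactor has modulus at most one. We discard it and extend the $y$-integration to $\R$. Plancherel's theorem in $y$, followed by Cauchy--Schwarz in $(\alpha_1,\alpha_2,z)$, bounds the squared norm of each term by $C\mathsf M\|1_{\operatorname{supp}r_\nu}U\|_2^2$. Summation over $\nu$ gives $C\mathsf M\|U\|_2^2$, as required.
\end{proof}

\subsection*{Averages over squares}
For a square $Q$ of side $\ell$ and center $x_Q$, put $\omega_Q(x)=(1+|x-x_Q|^2/\ell^2)^{-1}$.

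\begin{lemma}\label{lem-square}
Let $(r_\nu)$ be a finite family of smooth symbols, compactly supported in $P$, whose supports have bounded overlap. Suppose that
\[
 \sup_P\int\bigl|\ell^{-|i|}\partial^ir_\nu\bigr|^2dq\leq\mathsf M\qquad(|i|\leq4).
\]
Then
\[
 \sum_\nu\int_Q|\cB[r_\nu]\Phi|^2\,dx\leq C\ell^3\,\mathsf M\,\|(\omega_Q\otimes\omega_Q)\Phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
By translation, assume $x_Q=0$. Put $U=(\omega_Q\otimes\omega_Q)\Phi$, so that
\[
 \widehat\Phi=(1-\ell^{-2}\Delta_{k_1})(1-\ell^{-2}\Delta_{k_2})\widehat U .
\]
Each $r_\nu$ belongs to $H^4(\R^4)$, and we may integrate by parts in \eqref{Bdef}. This expresses $\cB[r_\nu]\Phi(x)$ as a sum of a bounded number of terms $(x/\ell)^l\,\cB[\widetilde r_\nu]U(x)$, where $l$ is a multi-index and $\widetilde r_\nu$ is a constant multiple of some $\ell^{-|i|}\partial^ir_\nu$. The monomials are bounded on $Q$. Plancherel's theorem in $x$ and Cauchy--Schwarz in $q$ give
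\[
 \|\cB[\widetilde r_\nu]U\|_2^2\leq C\ell^3\,\mathsf M\,\|1_{\operatorname{supp}r_\nu}\widehat U\|_2^2 .
\]
Summing over $\nu$ proves the lemma.
\end{proof}

\end{document}
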